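# Allen's interval algebra in time $n^{n/2+o(n)}$, and why dynamic programming cannot do better

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is a long-standing question whether networks of $n$ intervals in Allen's algebra can be decided in time $2^{O(n)}$. The best known algorithm is a dynamic program with running time $(cn/\log n)^n$. We give one with running time $n^{n/2}(\log n)^{O(n)}$. We then prove, without any complexity assumption, that every pure dynamic program needs $n^{n/2}/(\log n)^{O(n)}$ operations. So for pure dynamic programming the answer is no, and the exact exponent is $1/2$. For unrestricted algorithms, we show that $O(n)$ intervals can simulate any degree-four binary constraint system on $n$ variables with domain size $n^{1/20}$. The same reduction applies to RCC-5, RCC-8, partially ordered time and cardinal directions.

## 1. Introduction

Two intervals on a line stand in one of thirteen basic relations [1]. Among them are *overlaps* (o), *during* (d), and their converses oi and di. An *Allen network* lists the allowed basic relations for each pair of $n$ intervals. It is *satisfiable* if some choice of intervals uses only allowed relations. Logarithms below are binary.

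### Previous results

| Running time for Allen's algebra | Source |
|---|---|
| $O^*((2n)^{2n})$ | Jonsson and Lagerkvist [3] |
| $O^*((1.0615n)^n)$ | Eriksson and Lagerkvist [4] |
| $O^*((cn/\log n)^n)$ | Eriksson and Lagerkvist [5] |

For the cardinal direction point algebra, which compares points of the plane coordinatewise, [5] gives $O^*((cn/\log n)^{2n/3})$. The best bounds for partially ordered time and for the region connection calculus RCC-8 are $O^*((0.26n)^n)$ [6] and $o(n)^n$ [8]. The known lower bounds exclude only time $2^{o(n)}$, and they assume the Exponential Time Hypothesis (ETH) [9].

Dabrowski, Jonsson, Ordyniak and Osipov [7] call the existence of a $2^{O(n)}$ algorithm for Allen's algebra a long-open question. Eriksson and Lagerkvist [5] ask whether their dynamic programming method can reach single-exponential time. In 2026, Lagerkvist, Groven and Eriksson [8] gave a $4^n$ dynamic program for a fragment, and recorded the question as open for both Allen's algebra and RCC.

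### New results

Pure dynamic programs are defined in Section 2.

**Theorem 1.** Allen networks can be decided deterministically in time $n^{n/2}(\log n)^{O(n)}$ by a pure dynamic program. The same time bound holds for the cardinal direction point algebra.

**Theorem 2.** Every pure dynamic program for Allen networks on $n$ intervals has at least $n^{n/2}/(\log n)^{O(n)}$ gates.

**Theorem 3.** Suppose that one of the following can be decided in time $T(n)$ on $n$ variables, with $T$ nondecreasing: Allen's algebra, the cardinal direction point algebra, partially ordered time, RCC-5, RCC-8. Then binary constraint satisfaction problems (CSPs) with $N$ variables, maximum degree four and domain size $2\le d\le N^{1/20}$ can be decided in time
$$2^{O(m)}\,T(O(m)),\qquad m=\frac{N\log d}{\log N}.$$

### What is and is not settled

Theorems 1 and 2 settle the single-exponential question for pure dynamic programming. They do not settle it for arbitrary algorithms, where an unconditional negative answer would imply $\mathrm P\ne\mathrm{NP}$.

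ETH implies that 3-colouring graphs of maximum degree four takes time $2^{\Omega(N)}$ [10, Lemma 1]. So Theorem 3 with $d=3$ excludes time $2^{o(n\log n)}$ for all five calculi under ETH, which is the setting in which the gap was posed. However, a refutation of ETH was announced in October 2026 [11]; see also [12]. We therefore state Theorem 3 as an unconditional reduction.

It shows that a $2^{O(n)}$ algorithm for any of the five calculi would solve degree-four 3-colouring in time $2^{O(N/\log N)}$. It would also solve degree-four CSPs with domain size $N^{1/20}$ in time $2^{O(N)}$. We do not claim that these consequences are false, and we have not examined how close the methods of [11] come to them. None of our three theorems depends on the status of ETH.

### The key idea

Brotherston, Gorogiannis and Kanovich [2] solve biabduction in array separation logic by committing to a *solution seed*: a total ordering, with ties, of all array endpoints. Once the seed is fixed, the rest is an easy computation. Endpoint orders are also what [3] enumerates. The conclusion of [2] suggests refining seeds so that they carry just enough information.

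We apply that idea to Allen networks. Our algorithm commits only to a coarse seed, and remembers only the part of the full seed that crosses a cut. Theorem 2 shows that essentially this much must be remembered. Theorem 3 uses two devices resembling ones in the hardness proofs of [2]: fixed delimiters, and exact filling to force a permutation.

## 2. Seeds and pure dynamic programs

Interval $u\in[n]$ has endpoints $u^-$ and $u^+$. A *seed* is a weak order (a total preorder) on the $2n$ endpoints in which $u^-<u^+$ for all $u$. A seed $s$ determines a basic relation $s(u,v)$ for every pair $u<v$, and these relations determine $s$. A network is satisfiable exactly when it allows all the relations of some seed.

Take a variable $z_{u,v,r}$ for each pair $u<v$ and each basic relation $r$, and put
$$z^s=\prod_{u<v}z_{u,v,s(u,v)}.$$
A *circuit* has input gates labelled by variables or by $1$, and binary gates $+$ and $\times$. Expanding a gate $g$ formally gives a set of monomials $\mathrm{Mon}(g)$.

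**Definition.** A *pure dynamic program* for $n$ intervals is a circuit such that:

- **(D1)** every monomial of the output is divisible by some $z^s$;
- **(D2)** every $z^s$ is a monomial of the output.

Read $+$ as OR, $\times$ as AND, and $z_{u,v,r}$ as "$r$ is allowed for $u,v$". Then a pure dynamic program decides satisfiability. Read over $(\min,+)$ with nonnegative costs $z_{u,v,r}$, it computes the minimum cost of a seed. So Theorem 1 also covers the maximum satisfiability version studied in [13].

This is the usual circuit model of dynamic programming [14, 15]. It covers table-filling algorithms that build a seed piece by piece and test each pair once, which is how the algorithm of [5] proceeds. It also contains two general classes.

- *All monotone Boolean circuits for satisfiability in which the two inputs of each AND gate involve disjoint variables.* Allowing just the variables of one monomial gives (D1). Allowing just the variables of one seed gives (D2), because all monomials are multilinear.
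- *All constant-free $(\min,+)$ circuits for the minimum cost.* For (D1), give cost $0$ to the variables of one monomial and cost $1$ to the rest. For (D2), give cost $1$ to the variables of $z^s$ and cost $n^2$ to the rest.

The model does not cover subtraction, or pruning rules that depend on the input.

## 3. The algorithm

**Lemma 4.** Let a loopless multigraph have $W$ edges and maximum degree at most $B$. In polynomial time one can order its vertices so that at most $W/2+B$ edges leave each prefix.

*Proof.* We may ignore isolated vertices and assume $W>0$. For a vertex set $P$, let $x(P)$ be its total degree and $e(P)$ the number of edges inside it. Start with all vertices and delete them one at a time, maintaining
$$e(P)\ge \frac{x(P)\,(x(P)-B)}{4W}.\tag{1}$$
Initially $x(P)=2W$ and $e(P)=W$, so (1) holds.

Write $x=x(P)$ and $e=e(P)$. By averaging, some $v\in P$, of degree $\delta$ say, has at most $2e\delta/x$ edges into $P$. Delete it. If $x-\delta\le B$, then (1) is trivial for $P-v$. Otherwise $x>2\delta$, and
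$$e(P-v)\ge e\Bigl(1-\frac{2\delta}{x}\Bigr)\ge\frac{(x-B)(x-2\delta)}{4W}\ge\frac{(x-\delta)(x-\delta-B)}{4W}.$$
The last two numerators differ by $\delta(B-\delta)\ge0$.

List the vertices in reverse order of deletion. Every prefix satisfies (1), so the number of edges leaving it is
$$x-2e\le x-\frac{x^2}{2W}+\frac{Bx}{2W}\le \frac W2+B.\qquad\square$$

### Proof of Theorem 1

**Coarse seeds.** Let $B=\lceil n/\log n\rceil$ and $K=\lfloor 4n/B\rfloor+1=O(\log n)$. A *coarse seed* is an ordered partition of the endpoints into at most $K$ blocks $X_1,X_2,\dots$, with no $u^+$ in an earlier block than $u^-$. There are at most $K^{2n}$ coarse seeds.

A block is *large* if it has more than $B$ endpoints, and *small* otherwise. A *local order* $\omega_i$ is a weak order on $X_i$ such that:

- $u^-<u^+$ whenever both lie in $X_i$;
- if $X_i$ is large, all its endpoints are tied.

Each block has at most $B^B=2^{O(n)}$ local orders. Discard any coarse seed in which some block has none.

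Concatenating one local order per block gives a seed, and every seed arises this way. To see this, scan its classes of tied endpoints from left to right. Add each class to the current block if the size stays at most $B$, and otherwise start a new block. Any two consecutive blocks together have more than $B$ endpoints, so there are at most $K$ blocks.

**What each relation depends on.** Fix a coarse seed. For $i\ne j$, let $V_{ij}$ be the set of intervals with one endpoint in $X_i$ and the other in $X_j$. Let $\omega_{i\to j}$ be the restriction of $\omega_i$ to the endpoints of these intervals.

Two intervals *share* a block if both have an endpoint in it. There are three cases.

- If they share no block, the coarse seed determines their relation.
- If they share only $X_i$, then $\omega_i$ determines it.
- If they share $X_i$ and $X_j$, then both lie in $V_{ij}$, and $\omega_{i\to j}$ and $\omega_{j\to i}$ determine it.

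**The processing order.** The blocks need not be processed from left to right. Take the large blocks first. Order the small blocks by Lemma 4, applied to the multigraph with $|V_{ij}|$ edges between small blocks $i$ and $j$. This multigraph has at most $n$ edges and maximum degree at most $B$.

For a prefix $P$ of the processing order, a *state* is a tuple $(\omega_{i\to j})_{i\in P,\,j\notin P}$. If $i$ is large, then $\omega_{i\to j}$ has only one possible value. If $i$ is small, then so is $j$, and there are at most $n^{|V_{ij}|}$ values. So $P$ has at most $n^{n/2+B}$ states.

**The recurrence.** A pair of intervals is *settled* by $P$ if all its shared blocks lie in $P$. For each choice of local orders on $P$, multiply the variables that record the relations of the settled pairs. Let $F_P(\alpha)$ be the sum of these products over all choices with state $\alpha$. In particular, $F_\emptyset$ is a single monomial.

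Let $j$ be the next block. The old state $\alpha$ and the local order $\omega_j$ determine the new state $\beta$. They also determine the relations of all newly settled pairs. Writing $\mu(\alpha,\omega_j)$ for the product of the corresponding variables, we have
$$F_{P\cup\{j\}}(\beta)=\sum_{(\alpha,\omega_j)\text{ giving }\beta}F_P(\alpha)\,\mu(\alpha,\omega_j).$$
When $P$ contains all blocks, $F_P$ is the sum of $z^s$ over the seeds obtained from this coarse seed. Summing over all coarse seeds gives a pure dynamic program of size at most
$$K^{2n}\cdot n^{n/2+B}\cdot B^B\cdot n^{O(1)}=n^{n/2}(\log n)^{O(n)}.$$
It can be built and evaluated within the same bound.

Finally, a cardinal direction network constrains one weak order of $x$-coordinates and one of $y$-coordinates. Treat these as the left and right endpoints of intervals, with every left endpoint before every right endpoint. This gives an equivalent Allen network on $n$ intervals. $\square$

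## 4. The matching lower bound

We cover a set of $(n!)^2$ seeds by product sets, at most two for each gate. We then show that each product set accounts for only $n^{3n/2+o(n)}$ typical seeds. Covering by product sets goes back to Jerrum and Snir [14]. Our choice of gate imitates the usual walk towards the heavy side in treewidth lower bounds.

### 4.1 Normalising the circuit

Take a pure dynamic program with $S$ gates, where $n$ is large, and let $t=\lceil\log^2 n\rceil$. Substituting $1$ for all variables that mention one interval gives a pure dynamic program for the other intervals. So we may discard fewer than $t$ intervals and assume $n=kt+1$, with $t=\Theta(\log^2 n)$. This changes the target bound only by a factor $n^{O(t)}$.

Let $\Omega$ be the set of seeds that use only o, oi, d and di. In these seeds all endpoints are distinct, and all left endpoints precede all right endpoints. Thus $\Omega$ is the set of pairs $s=(\sigma,\tau)$ of linear orders on $[n]$. The variable of a pair $uv$ records its direction in *both* orders.

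Simplify the circuit in three steps.

1. Set the variables of the other nine relations to zero, and propagate the zeros.
2. At each sum gate whose inputs have different minimum degrees, keep only the input of smaller minimum degree. By induction, each gate retains exactly its monomials of minimum degree.
3. Delete the gates that do not lead to the output.

By (D1) and (D2), the output monomials are now exactly the $z^s$ with $s\in\Omega$. We identify $s$ with $z^s$.

Let $\mathrm{Ctx}(g)$ be the set of monomials $c$ such that $ac\in\Omega$ for every $a\in\mathrm{Mon}(g)$. At the output this set is $\{1\}$. Moreover:

- if $g=g_1+g_2$, then $\mathrm{Ctx}(g)\subseteq\mathrm{Ctx}(g_1)$;
- if $g=g_1\times g_2$, then $\mathrm{Mon}(g_2)\,\mathrm{Ctx}(g)\subseteq\mathrm{Ctx}(g_1)$.

The same holds with $g_1$ and $g_2$ exchanged, so every $\mathrm{Ctx}(g)$ is nonempty. It follows that all monomials of $g$ mention the same set of pairs, once each. Call these the *inner* pairs of $g$. The monomials in $\mathrm{Ctx}(g)$ mention exactly the remaining, *outer*, pairs.

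A *box* is a set $R\subseteq\Omega$, together with a colouring of the pairs in at most three colours, that is closed under mixing. This means that for all $s,s'\in R$ and each colour $i$, the set $R$ contains a seed $s[i\leftarrow s']$ that agrees with $s'$ on the pairs of colour $i$ and with $s$ on all others.

For example, $R_g=\mathrm{Mon}(g)\,\mathrm{Ctx}(g)$ is a box with the colours inner and outer.

### 4.2 Pivots and ownership

Fix a box $R$ and a seed $s=(\sigma,\tau)\in R$. The *$\sigma$-pivots* are the elements in positions $1,t+1,\dots,kt+1$ of $\sigma$. Between consecutive pivots lie $k$ *$\sigma$-gaps*, each with $t-1$ elements. Define $\tau$-pivots and $\tau$-gaps in the same way.

Let $R^s$ consist of the seeds $(\sigma',\tau')\in R$ such that $\sigma'$ agrees with $\sigma$ on the $\sigma$-pivots, and $\tau'$ agrees with $\tau$ on the $\tau$-pivots. These are conditions on individual pairs, so $R^s$ is again a box.

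A pair is *$\sigma$-free* if its direction in the first order is not constant on $R^s$. An element $u$ in the gap between pivots $p$ and $p'$ is *$\sigma$-mobile* if both $up$ and $up'$ are $\sigma$-free. These definitions and the next lemma apply equally to $\tau$.

**Lemma 5.**

(a) All $\sigma$-free pairs that join a given non-pivot $u$ to $\sigma$-pivots have the same colour. We call it the $\sigma$-colour of $u$.

(b) All $\sigma$-mobile elements in one $\sigma$-gap have the same $\sigma$-colour.

*Proof.* All comparisons refer to the first order.

(a) Let $p<p'$ be pivots, and suppose that $up$ and $up'$ are free and have different colours. Mix a seed of $R^s$ in which $u<p$ with one in which $p'<u$. The result has $u<p<p'<u$, which is impossible.

(b) Let $u$ and $v$ be mobile in the gap between $p<p'$, with respective colours $i\ne j$. By symmetry, assume that the pair $uv$ does not have colour $j$.

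If $u<v$ in $s$, choose $s'\in R^s$ with $v<p$. Then $s[j\leftarrow s']$ has $v<p<u<v$. If $v<u$ in $s$, choose $s'\in R^s$ with $p'<v$. Then $s[j\leftarrow s']$ has $v<u<p'<v$. Both are impossible. $\square$

A colour *owns* a gap if the gap contains a mobile element of that colour. A colour is *heavy* for $(R,s)$ if it owns more than $k$ of the $2k$ gaps. By Lemma 5, at most one colour is heavy. If none is, we say that $s$ is *balanced* in $R$.

Ownership is monotone. Suppose that $s\in Q\subseteq R$ for boxes $Q$ and $R$, and that colour class $i$ of $Q$ is contained in colour class $j$ of $R$. Then $Q^s\subseteq R^s$. So every gap owned by $i$ for $(Q,s)$ is owned by $j$ for $(R,s)$.

**Lemma 6.** There is a family of at most $2S$ boxes such that every $s\in\Omega$ lies in one of them and is balanced in it.

*Proof.* For a gate $g=g_1+g_2$, take the two boxes $\mathrm{Mon}(g_i)\,\mathrm{Ctx}(g)$. For a gate $g=g_1\times g_2$, take the three-coloured box $\mathrm{Mon}(g_1)\,\mathrm{Mon}(g_2)\,\mathrm{Ctx}(g)$. The boxes of $g$ have union $R_g$. Each is contained in $R_{g_i}$ for every child $g_i$ that appears in its definition.

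Fix $s$. Call a gate $g$ *heavy* if $s\in R_g$ and the inner colour is heavy for $(R_g,s)$. The output is heavy, since there every non-pivot is mobile. An input gate is not heavy, since it has at most one inner pair and a mobile element needs two pairs of its colour.

So some heavy gate $g$ is not an input and has no heavy child. Let $Q$ be a box of $g$ that contains $s$. By monotonicity, no colour of $Q$ that comes from a child is heavy. The outer colour of $Q$ is not heavy either, since otherwise both colours of $R_g$ would be heavy. $\square$

### 4.3 Counting balanced seeds

Call $s$ *typical* if, for every set $I$ of $\sigma$-gaps and every set $J$ of $\tau$-gaps, at most
$$|I||J|\,n/k^2+2n/\sqrt t$$
elements lie both in a gap of $I$ and in a gap of $J$.

For a uniformly random $s$, this number is hypergeometric, with mean $|I||J|(t-1)^2/n\le |I||J|n/k^2$. By Hoeffding's inequality for sampling without replacement [16], it exceeds its mean by $\lambda$ with probability at most $\exp(-2\lambda^2/n)$. For $\lambda=2n/\sqrt t$ this is at most $e^{-8k}$. There are $4^k$ choices of $(I,J)$, so at least half of all seeds in $\Omega$ are typical.

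Write $\mathrm{ext}(P)$ for the number of linear extensions of a partial order $P$. Sharper forms of the next lemma are known [17], but this one has a short proof.

**Lemma 7.** Let $P$ and $P'$ be partial orders on the same $r\le n$ elements, with every pair comparable in at least one of them. Then
$$\mathrm{ext}(P)\,\mathrm{ext}(P')\le \bigl(2en(1+\log n)\bigr)^r.$$

*Proof.* Repeatedly remove a largest antichain of $P$. Call the antichains $A_1,A_2,\dots$ and their sizes $a_1\ge a_2\ge\cdots$. Let $U_j$ be the union of those with $2^j\le a_i<2^{j+1}$. Then $U_j$ has width less than $2^{j+1}$. By Dilworth's theorem it splits into fewer than $2^{j+1}$ chains.

A linear extension of $P$ is determined by giving, for each position, the index $j$ and a chain of $U_j$. Hence
$$\mathrm{ext}(P)\le(1+\log n)^r\,2^r\prod_i a_i^{a_i}.$$
Each $A_i$ is a chain of $P'$, so
$$\mathrm{ext}(P')\le \frac{r!}{\prod_i a_i!}\le\frac{(en)^r}{\prod_i a_i^{a_i}}.$$
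Multiplying the two bounds proves the lemma. $\square$

**Lemma 8.** A box $R$ contains at most $n^{3n/2}(\log n)^{O(n)}$ typical balanced seeds.

*Proof.* Let $s$ be such a seed. Let $x_i$ and $y_i$ be the fractions of $\sigma$-gaps and $\tau$-gaps owned by colour $i$. Then $x_i+y_i\le1$ and $\sum_i(x_i+y_i)\le2$, so
$$\sum_i x_iy_i\le\frac14\sum_i(x_i+y_i)^2\le\frac12.$$
Let $M$ be the number of elements that are mobile in both orders with the same colour. Since $s$ is typical,
$$M\le n/2+6n/\sqrt t=n/2+O(n/\log n).\tag{2}$$

We describe $s$ in four steps and count the choices.

*Step 1: the two pivot sequences.* There are at most $n^{2k+2}=2^{O(n)}$ choices. They determine the box $R'=R^s$, and hence the free pairs. Fix a seed $s_0\in R'$ that depends only on $R'$.

*Step 2: tags.* For each element and each order, record one of six tags: pivot; mobile with colour 1, 2 or 3; not free against its left pivot; not free against its right pivot. There are at most $36^n$ choices.

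The tags determine the gap of every non-pivot that is not mobile. Indeed, if $u$ is not free against its left pivot, then that pivot is the last one that precedes $u$ throughout $R'$. The other case is symmetric.

*Step 3: the gaps of the mobile elements.* An element that is mobile in just one order has at most $n$ choices. Each of the $M$ elements counted in (2) has at most $n^2$ choices.

The remaining mobile elements form six sets $U_{ij}$, where $i\ne j$. The set $U_{ij}$ consists of the elements that are mobile in both orders, with $\sigma$-colour $i$ and $\tau$-colour $j$. Define two partial orders on it:

- $P$ is generated by the directions, in the first order of $s_0$, of the pairs whose colour is not $i$;
- $P'$ is generated by the directions, in the second order of $s_0$, of the pairs whose colour is not $j$.

Since $i\ne j$, every pair is comparable in $P$ or in $P'$.

Consider the first order of $s_0[i\leftarrow s]$. On $U_{ij}$ it is a linear extension of $P$. It also compares each $u\in U_{ij}$ with each $\sigma$-pivot exactly as $s$ does. This is because such a pair either has colour $i$ or, by Lemma 5(a), is not $\sigma$-free.

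So the $\sigma$-gaps of the elements of $U_{ij}$ are determined by a linear extension of $P$ and its interleaving with the pivot sequence. This gives at most $2^n\,\mathrm{ext}(P)$ choices. Likewise there are at most $2^n\,\mathrm{ext}(P')$ choices for their $\tau$-gaps. By Lemma 7, the product is at most $n^{|U_{ij}|}(\log n)^{O(n)}$.

Altogether, Step 3 has at most $n^{n+M}(\log n)^{O(n)}$ choices.

*Step 4: the order inside each gap.* There are at most $t^{2n}=(\log n)^{O(n)}$ choices.

These data determine $s$, and (2) gives the stated bound. $\square$

**Proof of Theorem 2.** There are at least $(n!)^2/2$ typical seeds. By Lemmas 6 and 8,
$$2S\cdot n^{3n/2}(\log n)^{O(n)}\ge \tfrac12(n!)^2\ge\tfrac12(n/e)^{2n}.$$
Hence $S\ge n^{n/2}/(\log n)^{O(n)}$. $\square$

## 5. A reduction for unrestricted algorithms

For points of the plane, write $p\prec p'$ if both coordinates of $p$ are strictly smaller than those of $p'$.

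A *sandwich instance* is a finite vertex set with requirements $u\sim v$ (comparable) and $u\parallel v$ (incomparable). A *solution* is a strict partial order that meets the requirements. A *plane solution* is a map to the plane under which $\prec$ meets them.

**Proposition 9.** Given a CSP as in Theorem 3, one can compute in time $2^{O(m)}$ a list of sandwich instances with $O(m)$ vertices each, such that:

- if the CSP is satisfiable, some instance has a plane solution;
- if some instance has a solution, the CSP is satisfiable.

**Proof of Theorem 3 from Proposition 9.** Translate the requirements as follows.

| Calculus | $\sim$ | $\parallel$ |
|---|---|---|
| Allen | d, di | o, oi |
| Cardinal directions | SW, NE | NW, SE |
| Partially ordered time | $<$, $>$ | incomparable |
| RCC-5 | PP, PP$^{-1}$ | PO |
| RCC-8 | NTPP, NTPP$^{-1}$ | PO |

The first relation in each row is a strict partial order. So a model of the translated network gives a solution.

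Conversely, take a plane solution and number its vertices. Rank them lexicographically by $(x,-y,\text{number})$ and by $(y,-x,-\text{number})$, obtaining ranks $\rho_1,\rho_2\ge1$. Then $u\prec v$ exactly when both ranks of $u$ are smaller. The intervals $[-\rho_1(u),\rho_2(u)]$ satisfy the Allen network. Their Cartesian powers satisfy the RCC networks in any dimension. The points $(\rho_1(u),\rho_2(u))$ satisfy the other two networks.

It therefore suffices to run the assumed algorithm on every translated instance. $\square$

We now prove Proposition 9. Grouping variables and guessing how often each value occurs are ideas of Cygan et al. [10]. Routing constraints through a fixed host graph is in the spirit of Marx [18].

### 5.1 Packing the CSP into cells

Put $b=\lfloor\log N/(20\log d)\rfloor\ge1$. Let $L$ be the least multiple of 3 with $bL^9\ge27N$. Put $q=L^3$ and $\nu=2L^9$. Then $\nu=O(m)$ and
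$$d^{b+1}\le N^{1/10}\le L.$$

Let $\alpha,\beta,i,j$ range over $[q]$. Take vertical lines $A(\alpha,\beta)$ and $C(i,j)$, and horizontal lines $H(\beta,i)$. Their positions are fixed in Section 5.2. The *cells* are the $\nu$ points
$$P(\alpha,\beta,i)=A(\alpha,\beta)\cap H(\beta,i),\qquad Q(\beta,i,j)=H(\beta,i)\cap C(i,j).$$
Each line contains at most $2q$ cells. Each cell has a *bag* of CSP variables, initially empty.

Give each variable a *home* $(\alpha,\beta)$, with at most $bq/27$ variables per home. Process the constraints one at a time. For each constraint choose a pair $(i,j)$. For each of its two variables, with home $(\alpha,\beta)$ say, add that variable to the bags of $P(\alpha,\beta,i)$ and $Q(\beta,i,j)$.

Call a bag *full* if it has at least $b$ variables. We can always choose $(i,j)$ so as to avoid full bags:

- The bags $P(\alpha,\beta,\cdot)$ have total size at most $4bq/27$. So at most $4q/27$ of them are full, and each full one excludes $q$ pairs.
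- The bags $Q(\beta,\cdot,\cdot)$ have total size at most $4bq^2/27$. So they exclude at most $4q^2/27$ pairs.

The two variables together exclude at most $16q^2/27<q^2$ pairs. Hence every bag ends with at most $b+1$ variables.

For each cell, fix a surjection from the *labels* $[L]$ onto the assignments to its bag that satisfy all constraints inside the bag. If there is no such assignment, the CSP is unsatisfiable and we output the empty list.

Two labelled cells are *compatible* if their assignments agree on common variables and their union violates no constraint. A labelling of all cells is *good* if any two cells on a common line are compatible.

A satisfying assignment gives a good labelling. Conversely, take a good labelling. All $P$-cells that contain a given variable lie on one line. Every $Q$-cell that contains it shares a line with one of them. So the variable receives a single value. The two variables of each constraint occur on a common line $C(i,j)$, so the constraint is satisfied. Thus **the CSP is satisfiable if and only if a good labelling exists.**

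### 5.2 Replacing labels by permutations

Give $A(\alpha,\beta)$, $C(i,j)$ and $H(\beta,i)$ the *levels* $\alpha\bmod L$, $j\bmod L$ and $\beta\bmod L$, respectively. Place the vertical lines at distinct coordinates in order of level, and likewise the horizontal lines. Each pair of a vertical and a horizontal level is taken by exactly $2L^7$ cells.

**Lemma 10.** In polynomial time the cells can be partitioned into fewer than $20L^8$ *teams*, such that each team is a $\prec$-chain, and any two teams meet at most one common vertical line and at most one common horizontal line.

*Proof.* The difference between the two levels of a cell takes $2L-1$ values. For each value, open $10L^7$ empty teams. Insert the cells one at a time, each into a team for its difference.

When inserting a cell $w$, exclude the teams that already have a cell with the same pair of levels. There are fewer than $2L^7$ of these. This rule makes every team a $\prec$-chain of at most $L$ cells.

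Next consider the teams that meet the vertical line of $w$. Together they meet at most $2qL$ vertical lines. Exclude every team that meets one of these lines. There are at most $4q^2L=4L^7$ such teams. Do the same horizontally. This rule preserves the condition on common lines.

Fewer than $10L^7$ teams are excluded, so $w$ can be inserted. At the end, discard the empty teams. $\square$

A *profile* gives each team $T$ a multiset of $|T|$ labels. The number of profiles is at most
$$\prod_T 2^{|T|+L}\le2^{11\nu}.$$
We output one sandwich instance for each profile.

Fix a profile, and create one labelled *token* for each member of each multiset. A *placement* maps the tokens of each team bijectively to its cells.

Suppose that two different teams meet a common vertical line, in cells $w$ and $w'$. By Lemma 10 these cells are unique. A token $u$ of the first team and a token $v$ of the second have a *vertical conflict* if their labels are incompatible when placed on $w$ and $w'$. Define horizontal conflicts in the same way.

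A placement is *valid* if vertically conflicting tokens lie on different vertical lines, and horizontally conflicting tokens lie on different horizontal lines. Two cells on a common line always belong to different teams. By the uniqueness just noted, a placement is therefore valid exactly when it induces a good labelling. Thus **the CSP is satisfiable if and only if some profile has a valid placement.**

### 5.3 Expressing placements by comparabilities

Rank the cells from $1$ to $\nu$ by $x$-coordinate, breaking ties arbitrarily, and call the rank $\xi$. Let $\bar\xi$ be the rank with ties broken in the opposite way. Define $\eta$ and $\bar\eta$ likewise from the $y$-coordinate. Associate four points with each cell:
$$f_1=(3\xi-1,\ 3\eta+1),\qquad f_2=(3\xi+1,\ 3\eta-1),$$
$$f_3=(\bar\eta-\nu-1,\ 3\eta),\qquad f_4=(3\xi,\ \bar\xi-\nu-1).$$
These $4\nu$ integer points have distinct $x$-coordinates and distinct $y$-coordinates. For each team $T$, each set $f_h(T)$ is a $\prec$-chain, which we call a *track*.

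Comparing coordinates gives the following facts about cells $w$ and $w'$.

1. $f_3(w)\sim f_1(w')$ iff $\eta(w)\le\eta(w')$, and $f_3(w)\parallel f_2(w')$ iff $\eta(w')\le\eta(w)$.
2. $f_4(w)\sim f_2(w')$ iff $\xi(w)\le\xi(w')$, and $f_4(w)\parallel f_1(w')$ iff $\xi(w')\le\xi(w)$.
3. If $w$ and $w'$ are in one team, then $f_1(w)\sim f_2(w')$ iff $w\ne w'$.
4. If $w\ne w'$, then $f_3(w)\sim f_3(w')$ iff they lie on different horizontal lines. The same holds for $f_4$ and vertical lines.

For each token $u$ of team $T$, create four *markers* $u_1,\dots,u_4$. Marker $u_h$ is to be positioned on the track $f_h(T)$. Impose these requirements:

- $u_3\sim u_1$, $u_3\parallel u_2$, $u_4\sim u_2$ and $u_4\parallel u_1$, for every token $u$;
- $u_1\sim v_2$, for distinct tokens $u,v$ of one team;
- $u_3\sim v_3$ for each horizontal conflict, and $u_4\sim v_4$ for each vertical conflict.

Every requirement joins markers on different tracks.

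Suppose that $u_h$ is positioned at $f_h(w_h)$. By facts 1 and 2, the first group of requirements says that
$$w_2\le w_3\le w_1\le w_4\le w_2$$
along the team. That is, all four markers select the same cell. By fact 3, the second group says that the tokens form a placement. By fact 4, the third group says that it is valid. Thus **a valid placement exists if and only if the markers can be positioned on their tracks so as to meet the requirements.**

### 5.4 Delimiters keep the markers on their tracks

It remains to enforce the tracks in an arbitrary partial order. We use Gallai's forcing rule [19], which is immediate from transitivity:

> **(Γ)** If $u\sim v$, $u\sim v'$ and $v\parallel v'$, then $u<v$ if and only if $u<v'$.

For each track $p_1\prec\dots\prec p_\ell$, define the points
$$p_i^\pm=p_i\pm(\tfrac13,\tfrac13),\qquad g_i=\bigl(x(p_i^+),\,y(p_{i+1}^-)\bigr)\quad(i<\ell),\qquad \gamma=\bigl(x(p_1),\,y(p_\ell)\bigr).$$
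Require every marker of this track to be comparable with all the $p_i^\pm$ and $g_i$, and incomparable with $\gamma$. Each point $p_i$ meets these requirements under $\prec$.

Let $\Phi$ be the set of all these delimiters over all tracks, so $|\Phi|\le12\nu$. Let $D$ exceed the absolute values of their coordinates. Add the point $\omega=(D,-D)$. For each $x$-coordinate $a$ occurring in $\Phi$, add the point $h_a=(a,-2D-a)$.

For every two of these fixed points, including those of $\Phi$, require $\sim$ or $\parallel$ according to their relation under $\prec$. Together with the markers, this is the sandwich instance. It has at most $28\nu+1$ vertices. A valid placement gives a plane solution, with each fixed point mapped to itself.

Conversely, let $<$ be any solution.

*The order $<$ agrees with $\prec$ on $\Phi$, up to reversal.* The points $h_a$ are pairwise incomparable, and all are comparable with $\omega$. By (Γ), after reversing $<$ if necessary, $h_a<\omega$ for all $a$.

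Every $p\in\Phi$ is incomparable with $\omega$, and $h_a\sim p$ exactly when $a<x(p)$. So (Γ) gives $h_a<p$ whenever $a<x(p)$.

Now let $p\prec p'$ in $\Phi$. Then $h_{x(p)}<p'$ and $h_{x(p)}\parallel p$, so (Γ) gives $p<p'$. Pairs that are incomparable under $\prec$ are incomparable under $<$ by requirement.

*Every marker selects a point of its track.* Let $u$ be a marker on the track $p_1\prec\dots\prec p_\ell$. We have $p_1^-<\gamma<p_\ell^+$ and $u\parallel\gamma$. So (Γ) gives $p_1^-<u<p_\ell^+$.

Take the least $i$ with $u<p_i^+$. If $i>1$, then $p_{i-1}^+<u$. Since $p_{i-1}^+\parallel g_{i-1}$ and $g_{i-1}\parallel p_i^-$, two uses of (Γ) give $p_i^-<u$. So $p_i^-<u<p_i^+$ in every case. Position $u$ at $p_i$.

*These positions meet the requirements.* Let markers $u$ and $v$ on different tracks have positions $p$ and $r$. If $p\prec r$, then $u<p^+<r^-<v$. If $u<v$, then $p^-<u<v<r^+$, so $p^-\prec r^+$. Since $p$ and $r$ are integer points that differ in both coordinates, this forces $p\prec r$.

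Hence $u<v$ exactly when $p\prec r$. The positions therefore give a valid placement, and the CSP is satisfiable. This proves Proposition 9 and Theorem 3. $\square$
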